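\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Topological solutions on infinite graphs]{Existence, sharp decay and multiplicity of topological solutions to the Chern-Simons model on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the self-dual Chern-Simons equation has a topological solution for every coupling on any graph of superlinear growth. Among infinite vertex-transitive graphs, this fails exactly for those quasi-isometric to $\Z$. On $\Z^n$ we find the exact asymptotics of all topological solutions and asymptotically sharp thresholds for uniqueness. On $\Z^2$, for every choice of vortices, the solution is unique for small and for large coupling, and there are at least three solutions on an interval in between. This strengthens the main theorem of \cite{HHW}.
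\end{abstract}
\maketitle

\section{Introduction}

Vortices in the self-dual Chern-Simons theory of \cite{HKP,JW} are governed by
\begin{equation}\label{CS}
\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{j=1}^Mn_j\delta_{p_j},
\end{equation}
and those of the Abelian Higgs theory by
\begin{equation}\label{AH}
\Delta u=\lambda(e^u-1)+4\pi\sum_{j=1}^Mn_j\delta_{p_j}.
\end{equation}
The coupling $\lambda$ is positive, the points $p_j$ are distinct, and $M$ and the $n_j$ are positive integers. Solutions that tend to zero at infinity are called topological. In the plane, \eqref{AH} has exactly one topological solution \cite{JT} and \eqref{CS} has at least one \cite{Wang,SY}. The latter is unique if $M=1$, and also if $\lambda$ is small or large \cite{CHMY,Choe,Tar}.

On finite graphs, existence for \eqref{CS} is due to Huang, Lin and Yau \cite{HLY}; see \cite{LSY} for multiplicity. Hua, Huang and Wang \cite{HHW} treated the lattices $\Z^n$, $n\ge2$. They constructed a maximal topological solution for every $\lambda>0$, and proved that it satisfies
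\begin{equation}\label{old}
u=O(e^{-m(1-\epsilon)d(x)}),\qquad m=\ln\Big(1+\frac{\lambda}{2n}\Big),\quad 0<\epsilon<1,
\end{equation}
where $d(x)=\sum_i|x_i|$. Their method has been extended to other nonlinearities and to a system, always on $\Z^n$ \cite{HK,Hou,Liu,YZ}. The decay exponents in \cite{Hou,Liu,YZ} have the same form as $m$. Liu \cite{Liu} also proved uniqueness for the skew-symmetric system, which contains \eqref{CS}, when $n$ or $\lambda$ exceeds a constant depending on the vortices. Here we ask on which graphs solutions exist, how fast they really decay, and when the maximal solution is the only one.

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph, with balls $B_r(x)$ and Laplacian $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. We put
$$N=\sum_jn_j,\qquad n_*=\max_jn_j,\qquad \kappa(G)=\sup_{x\in V,\ r=0,1,\ldots}\frac{|B_r(x)|}{2r+1}.$$

\begin{theorem}\label{T1}
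There is $\lambda_c\in[0,16\pi n_*]$, depending on $G$ and the vortices, such that \eqref{CS} has a topological solution for $\lambda>\lambda_c$ and none for $0<\lambda<\lambda_c$. When topological solutions exist, they lie in $l^p(V)$ for $1\le p\le\infty$, and one of them is maximal. Moreover:
\begin{enumerate}[(a)]
\item If $\kappa(G)=\infty$, then $\lambda_c=0$.
\item If $G$ has bounded degree and is quasi-isometric to $\Z$, then $\lambda_c>0$.
\item Every vertex-transitive $G$ satisfies the hypothesis of (a) or of (b).
\end{enumerate}
\end{theorem}

Part (a) needs no isoperimetric inequality and no bound on the degree. On an infinite Cayley graph, \eqref{CS} thus has a topological solution for every $\lambda$ if and only if the group is not virtually cyclic.

Let $\Gamma_\lambda$ be the Green function of $-\Delta+\lambda$. On $\R^n$, let $|x|$ be the Euclidean norm, and define a second norm by
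$$\rho(x)=\max\Big\{\xi\cdot x:\ 2\sum_{i=1}^n(\cosh\xi_i-1)\le\lambda\Big\}.$$

\begin{theorem}\label{T2}
Let $u$ be any topological solution of \eqref{CS} on $G$, and fix $o\in V$. There is $C>0$ such that
$$C^{-1}\Gamma_\lambda(x,o)\le-u(x)\le C\Gamma_\lambda(x,o),\qquad x\in V.$$
If $G=\Z^n$, $n\ge2$, there is a positive real analytic function $A$ on the unit sphere such that
$$u(x)=-\big(A(x/|x|)+o(1)\big)\,|x|^{-\frac{n-1}2}e^{-\rho(x)}\qquad\text{as }|x|\to\infty.$$
In particular,
$$u=O\big(d(x)^{-\frac{n-1}2}e^{-m_*d(x)}\big),\qquad m_*=\operatorname{arccosh}\Big(1+\frac\lambda{2n}\Big),$$
and this is the exact order of $u$ along the diagonal.
\end{theorem}

In comparison with \eqref{old}, we always have $m_*>m$. As $\lambda\to0$, $m_*\sim\sqrt{\lambda/n}$ while $m\sim\lambda/2n$.

To state the result on uniqueness, set
$$\alpha=\frac{3+4\ln2}{4\pi}=0.459\ldots,\qquad \Lambda(k)=2n\,e^{2\pi k/n-1}.$$

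\begin{theorem}\label{T3}
Consider topological solutions of \eqref{CS} on $\Z^n$, $n\ge2$.
\begin{enumerate}[(a)]
\item If $N\le\alpha(n-2)$, the solution is unique for every $\lambda>0$.
\item The solution is unique if $\lambda\ge\Lambda(N)+16\pi N$.
\item If $n_*\ge\alpha n$, there are at least three solutions for all $\lambda$ in some nonempty open interval, and at least two whenever $16\pi n_*\le\lambda\le\Lambda(n_*)$.
\item For given vortices, the solution is unique for all small $\lambda$. If $n\ge3$, it suffices that $\lambda\le c_nN^{-2/(n-2)}$. This exponent is optimal: for $n\ge3$ and each $\lambda\in(0,1]$, some configuration with $N\le C_n\lambda^{-(n-2)/2}$ has at least two solutions.
\end{enumerate}
\end{theorem}

Since $2\alpha<1$, part (c) applies to \emph{every} configuration on $\Z^2$. This includes a single vortex of multiplicity one, for which the planar solution is unique. For the same reason, (a) and (c) decide whether uniqueness holds for all $\lambda$ and all configurations of total multiplicity $N$, with at most one exceptional $N$ in each dimension. By (b) and (c), for large $N$ the supremum of the couplings at which such a configuration has several solutions is $\Lambda(N)+O(N)$. We do not settle the exceptional value of $N$, and we do not classify the non-transitive graphs with $\kappa(G)<\infty$.

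We use monotone iteration and exhaustion as in \cite{SY,HLY,HHW}. The new step in Theorem~\ref{T1} is to minimize the energy under a constraint at the center of a large ball, and to show by truncation that the constraint is inactive. Theorem~\ref{T2} comes from a perturbation argument of the ``3G'' type familiar in potential theory, together with the classical asymptotics of $\Gamma_\lambda$. In Theorem~\ref{T3}(a) we subtract the Newtonian potential of the vortices, after which the argument of Brezis and Oswald \cite{BO} for sublinear equations applies. For (c) we show that an energy minimizer never equals $-\ln4$ at a vortex of multiplicity $n_*$, so it must jump as $\lambda$ varies.

The same methods apply to \eqref{AH}, with no condition on the graph.

\begin{theorem}\label{T4}
For every $G$ and every $\lambda>0$, the equation \eqref{AH} has exactly one topological solution. It satisfies all the conclusions of Theorem~\ref{T2}.
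\end{theorem}

Section~\ref{S2} collects the basic estimates. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, Theorem~\ref{T3} in Section~\ref{S4}, and Theorem~\ref{T4} in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{The setting}
We work with $v=-u$ and write
$$g=4\pi\sum_jn_j\delta_{p_j},\quad Q=4\pi N,\quad f(t)=e^{-t}(1-e^{-t}),\quad F(t)=\tfrac12(1-e^{-t})^2.$$
Then $F'=f$, and \eqref{CS} becomes
\begin{equation}\label{eq}
-\Delta v+\lambda f(v)=g.
\end{equation}
Subsolutions and supersolutions satisfy \eqref{eq} with $\le$ and $\ge$ respectively. The function $f(t)$ has the sign of $t$. On $[0,\ln2]$ it is increasing and concave with $f(\ln2)=\frac14$, so $f(t)\ge t/3$ there. For $t\ge0$,
\begin{equation}\label{fprop}
-\tfrac18=f'(\ln4)\le f'(t)\le1,\qquad 0\le t-f(t)\le\tfrac32t^2.
\end{equation}
We write $\|\cdot\|_p$ for the $l^p$-norm, and set
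$$D(w)=\sum_{\{x,y\}\in E}(w(x)-w(y))^2,\qquad J_\lambda(w)=\frac12D(w)+\lambda\sum_VF(w)-\sum_Vgw.$$
The derivative of $J_\lambda$ with respect to $w(x)$ is $(-\Delta w+\lambda f(w)-g)(x)$.

\subsection{Maximum principle and basic inequalities}

\begin{lemma}\label{MP}
Let $S\subset V$, $c\ge0$ on $S$, and $\liminf_{x\to\infty}w(x)\ge0$. If $(-\Delta+c)w\ge0$ on $S$ and $w\ge0$ off $S$, then $w\ge0$. If $S=V$, then $w>0$ or $w\equiv0$.
\end{lemma}

\begin{proof}
A negative infimum is attained at some $x\in S$. There $\Delta w(x)\le0$, so it is also attained at all neighbors of $x$. By connectedness $w$ is a negative constant, which is impossible. If $S=V$, a zero of $w$ propagates in the same way.
\end{proof}

Writing $\lambda f(v)=cv$ with $c>0$, we see that topological solutions of \eqref{eq} are positive, and that for $g=0$ the only one is $0$. Applying the lemma to a difference, we see that at most one topological solution satisfies $v\le\ln2$.

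The next lemma is a discrete form of a standard level set estimate, cf.\ \cite{Tal}.

\begin{lemma}\label{flux}
Let $v\ge0$ be a subsolution on $V$ that tends to zero at infinity. For every $t>0$,
\begin{equation}\label{level}
\sum_{\substack{x\sim y\\ v(y)\le t<v(x)}}(v(x)-v(y))+\lambda\sum_{v(x)>t}f(v(x))\le Q.
\end{equation}
Consequently:
\begin{enumerate}[(a)]
\item $|v(x)-v(y)|\le Q$ whenever $x\sim y$;
\item $\lambda\sum_Vf(v)\le Q$, and $v\in l^1(V)$;
\item $D(\psi(v))\le Q\int_0^\infty\psi'(t)^2dt$ for every Lipschitz $\psi$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing the subsolution inequality over the finite set $\{v>t\}$ gives \eqref{level}. All its terms are nonnegative, so (a) follows. For (b), let $t\to0$ and note that $f(t)/t$ has a positive lower bound on bounded intervals. For (c), an edge with $v(y)<v(x)$ satisfies
$$\big(\psi(v(x))-\psi(v(y))\big)^2\le(v(x)-v(y))\int_{v(y)}^{v(x)}\psi'(t)^2dt.$$
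Sum over the edges and use \eqref{level} under the integral.
\end{proof}

The Green function $\Gamma_\lambda$ is the increasing limit of the Dirichlet Green functions of $-\Delta+\lambda$ on finite sets. It is positive and symmetric, and $\lambda\sum_x\Gamma_\lambda(x,y)\le1$. By Lemma~\ref{MP}, for $\mu\in l^1(V)$ the function $\sum_y\Gamma_\lambda(\cdot,y)\mu(y)$ is the only solution of $(-\Delta+\lambda)w=\mu$ that tends to zero. Moreover,
\begin{equation}\label{3G}
\lambda\Gamma_\lambda(x,y)\Gamma_\lambda(y,z)\le\Gamma_\lambda(x,z).
\end{equation}
Indeed, this holds at $x=y$, and Lemma~\ref{MP} applies in the variable $x$ with $S=V\setminus\{y\}$.

We also need the Sobolev inequalities on lattices, see e.g.\ \cite{Bar}:
\begin{align}
\|w\|_{2n/(n-2)}^2&\le C_nD(w),&&w\in l^2(\Z^n),\ n\ge3,\label{sob3}\\
\|w\|_2&\le C\sum_{\{x,y\}\in E}|w(x)-w(y)|,&&w\in l^1(\Z^2).\label{sob2}
\end{align}
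Applying \eqref{sob2} to $w^2$ gives
\begin{equation}\label{GN}
\|w\|_4^4\le CD(w)\|w\|_2^2,\qquad w\in l^2(\Z^2).
\end{equation}

\section{Existence and decay theorems for the Chern-Simons equation}\label{S3}

Fix finite sets $\Omega_1\subset\Omega_2\subset\ldots$ with union $V$. We begin with the iteration scheme of \cite{HHW}, on a general graph.

\begin{lemma}\label{iter}
For each finite $\Omega\subset V$ there is $v_\Omega\ge0$ that vanishes off $\Omega$, solves \eqref{eq} on $\Omega$, and lies below every $w:V\to[0,\infty)$ that is a supersolution on $\Omega$. If $v_{\Omega_i}(x_0)$ is bounded for some $x_0$, then $v_{\Omega_i}$ increases to a topological solution, which lies below every nonnegative supersolution on $V$.
\end{lemma}

\begin{proof}
Let $w_0=0$, and solve successively
$$(-\Delta+\lambda)w_{k+1}=g+\lambda(w_k-f(w_k))\ \text{ on }\Omega,\qquad w_{k+1}=0\ \text{ off }\Omega.$$
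Since $t-f(t)$ is nondecreasing for $t\ge0$, induction and Lemma~\ref{MP} give $w_k\le w_{k+1}\le w$ for every $w$ as in the statement. One such $w$ is the solution of $-\Delta w=g$ on $\Omega$ that vanishes off $\Omega$. Hence $v_\Omega=\lim w_k$ exists and has the stated properties. In particular it increases with $\Omega$.

The function $v_\Omega$ is a subsolution on all of $V$. By Lemma~\ref{flux}(a), a bound at $x_0$ gives a constant $a$ with $v_{\Omega_i}(p_j)\le a$ for all $i,j$. As $v_{\Omega_i}$ is subharmonic off the vortices, Lemma~\ref{MP} gives $v_{\Omega_i}\le a$ on $V$. The limit $v$ is therefore a bounded solution with $\lambda\sum f(v)\le Q$, and so $v\in l^1(V)$.
\end{proof}

\subsection{The proof of Theorem~\ref{T1}}

\begin{lemma}\label{ball}
If $\lambda|B_r(x_0)|>3Q^2(2r+1)$ for some $x_0$ and $r$, then \eqref{eq} has a topological solution.
\end{lemma}

\begin{proof}
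Put $H=Q(r+1)$ and $T=Q(2r+1)$, and let $\Omega\ni x_0$ be finite. The form $D$ is positive definite on functions supported in $\Omega$. Hence $J_\lambda$ has a minimizer $v$ in the class
$$\{w\ge0:\ w=0\text{ off }\Omega,\ w(x_0)\le H\}.$$
Where $v(x)>0$ we may decrease $v(x)$, so $-\Delta v+\lambda f(v)\le g$ at $x$. Where $v(x)=0$ this inequality is trivial. Thus Lemma~\ref{flux} applies to $v$.

Suppose that $v(x_0)=H$. By Lemma~\ref{flux}(a), $Q\le v\le T$ on $B_r(x_0)$. The competitor $w=(v-T)^+$ satisfies $D(w)\le D(v)$, $F(w)\le F(v)$ and $v-w\le T$. On $B_r(x_0)$ we have $F(w)=0$ and $F(v)\ge F(4\pi)>\frac13$. Therefore
$$J_\lambda(w)-J_\lambda(v)\le QT-\frac\lambda3|B_r(x_0)|<0,$$
a contradiction. So $v(x_0)<H$, and we may also increase $v$ at each point of $\Omega$. Hence $v$ solves \eqref{eq} on $\Omega$, and $v_\Omega(x_0)\le v(x_0)<H$. Lemma~\ref{iter} finishes the proof.
\end{proof}

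\begin{lemma}\label{line}
If $G$ has bounded degree and is quasi-isometric to $\Z$, then \eqref{eq} has no topological solution for small $\lambda$.
\end{lemma}

\begin{proof}
Cut $\Z$ into long intervals of equal length and take their preimages under a quasi-isometry. This partitions $V$ into sets $V_k$, $k\in\Z$, such that each edge lies within one set or joins two consecutive ones. There is a constant $L$ that bounds the diameter in $G$, the number of vertices and the number of edges of every $V_k\cup V_{k+1}$. Choose $k_0$ so that all vortices lie in $\bigcup_{|k|\le k_0}V_k$.

For a topological solution $v$, put
$$\Phi_k=\sum_{\substack{x\in V_k,\ y\in V_{k+1}\\x\sim y}}(v(x)-v(y)),\qquad a_k=\sum_{V_k}f(v)\le L.$$
Then $\Phi_k\to0$ as $|k|\to\infty$, and $\Phi_k-\Phi_{k-1}=\sum_{V_k}g-\lambda a_k$. For small $\lambda$,
$$\Phi_{k_0}-\Phi_{-k_0-1}\ge Q-\lambda L(2k_0+1)\ge4.$$
After reversing the order of the $V_k$ if necessary, $\Phi_{k_0}\ge2$. Let $k_1$ be the first index after $k_0$ with $\Phi_{k_1}<1$. For $k_0\le k<k_1$ there are adjacent $x_k\in V_k$ and $y_k\in V_{k+1}$ with $v(x_k)-v(y_k)\ge1/L$. By Lemma~\ref{flux}(a),
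$$a_{k+1}\le Le^{QL}e^{-v(y_k)}\le C\big(e^{-v(y_k)/2}-e^{-v(x_k)/2}\big)^2,$$
where $C$ depends only on $L$ and $Q$. Lemma~\ref{flux}(c) with $\psi(t)=e^{-t/2}$ now gives
$$1<\Phi_{k_0}-\Phi_{k_1}=\lambda\sum_{k=k_0}^{k_1-1}a_{k+1}\le\frac{CQ\lambda}4,$$
which is false for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{iter}, a nonnegative supersolution on $V$ yields a smallest topological solution $v$, and then $u=-v$ is maximal. A topological solution for one coupling is a supersolution for all larger couplings. The constant $\ln2$ is a supersolution for $\lambda\ge16\pi n_*$. Together with Lemma~\ref{flux}(b), this proves the first assertions. Parts (a) and (b) follow from Lemmas~\ref{ball} and~\ref{line}.

Part (c) is a known fact about graphs of linear growth, and we include a short proof. Let $G$ be vertex-transitive with $\kappa=\kappa(G)<\infty$, and write $b_r=|B_r(x)|$. By transitivity and compactness, $G$ contains a two-sided infinite geodesic $\gamma$. Choose $r$ with $b_r/(2r+1)>\kappa-\frac13$.

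Suppose that some vertex $x$ is at distance $3r+1$ from $\gamma$, with nearest point $\gamma(0)$. The ball $B_{3r+1}(\gamma(0))$ contains the three disjoint balls of radius $r$ around $\gamma(0)$ and $\gamma(\pm(2r+1))$. It also contains $2r+1$ vertices at distance more than $r$ from $\gamma$, on a shortest path from $\gamma(0)$ to $x$. Hence
$$\kappa\ge\frac{b_{3r+1}}{3(2r+1)}\ge\frac{b_r}{2r+1}+\frac13>\kappa,$$
which is absurd. So every vertex is within distance $3r$ of $\gamma$, and $G$ is quasi-isometric to $\Z$.
\end{proof}

\subsection{The proof of Theorem~\ref{T2}}

On $\Z^n$ we write $\Gamma_\lambda(x,y)=\Gamma_\lambda(x-y)$. For a unit vector $\theta$, let $\xi=\xi(\theta)$ be the maximizer in the definition of $\rho(\theta)$. It is determined, along with a number $\tau=\tau(\theta)>0$, by
$$2\tau\sinh\xi_i=\theta_i,\qquad\sum_i\sqrt{4+\theta_i^2/\tau^2}=2n+\lambda.$$
Thus $\tau$ and $\xi$ are real analytic in $\theta$, and $\nabla\rho(x)=\xi(x/|x|)$. The following asymptotic formula is classical, see \cite{NS,MS}. We recall its proof, since we need uniformity in the direction.

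\begin{lemma}\label{OZ}
As $|x|\to\infty$, $\Gamma_\lambda(x)=(b(x/|x|)+o(1))|x|^{-\frac{n-1}2}e^{-\rho(x)}$, where
$$b=\frac12(4\pi\tau)^{-\frac{n-1}2}\Big(\prod_i\cosh\xi_i\Big)^{-\frac12}\Big(\sum_i\frac{\sinh^2\xi_i}{\cosh\xi_i}\Big)^{-\frac12}.$$
\end{lemma}

\begin{proof}
Let $\theta=x/|x|$ and $T=\tau|x|$. The function $q_t(y)=e^{\xi\cdot y-\lambda t}(e^{t\Delta}\delta_0)(y)$ is the law at time $t$ of the walk that jumps by $\pm e_i$ at rate $e^{\pm\xi_i}$, and
$$e^{\rho(x)}\Gamma_\lambda(x)=\int_0^\infty q_t(x)\,dt.$$
The coordinates of this walk are independent, with means $2t\sinh\xi_i$ and variances $2t\cosh\xi_i$. Its mean at time $T$ is $x$. Since $\xi$ ranges over a compact set, the local central limit theorem gives, for fixed $s$ and uniformly in $\theta$,
$$T^{\frac n2}q_{T+s\sqrt T}(x)=\prod_i(4\pi\cosh\xi_i)^{-\frac12}\exp\Big(-s^2\sum_i\frac{\sinh^2\xi_i}{\cosh\xi_i}\Big)+o(1).$$
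For $|\eta|\le1$, Fourier inversion bounds the law of the walk with parameter $\xi+\eta$ by $C(1+t)^{-n/2}$. Changing the parameter back to $\xi$ gives
$$q_t(x)\le C(1+t)^{-\frac n2}\exp\big(-\tau^{-1}(T-t)\,\eta\cdot\theta+Ct|\eta|^2\big).$$
Take $\eta$ to be a small fixed positive multiple of $\frac{T-t}{T+t}\theta$. The exponential is then at most $e^{-c(t-T)^2/(t+T)}$. So the range $t\le T/2$ is negligible, and on the rest we may substitute $t=T+s\sqrt T$ and use dominated convergence. The Gaussian integral in $s$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $v=-u$ and $\Gamma=\Gamma_\lambda(\cdot,o)$. The function $\mu=g+\lambda(v-f(v))$ is in $l^1(V)$ by Lemma~\ref{flux}(b), and
\begin{equation}\label{rep}
v(x)=\sum_y\Gamma_\lambda(x,y)\mu(y),\qquad g\le\mu\le g+\tfrac32\lambda v^2.
\end{equation}
By \eqref{3G}, $v\ge4\pi\Gamma_\lambda(\cdot,p_1)\ge4\pi\lambda\Gamma(p_1)\Gamma$. This is the lower bound.

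For the upper bound, choose a finite set $K$ containing the vortices with $\sum_{y\notin K}v(y)\le\frac13$, and define the positive operator
$$\mathcal Tw(x)=\frac32\lambda\sum_{y\notin K}\Gamma_\lambda(x,y)v(y)w(y).$$
Then $\mathcal T1\le\frac12$ because $\lambda\Gamma_\lambda\le1$, and $\mathcal T\Gamma\le\frac12\Gamma$ by \eqref{3G}. From \eqref{rep} and \eqref{3G} we get $v\le C\Gamma+\mathcal Tv$. Iterating gives $v\le2C\Gamma+2^{-k}\|v\|_\infty$ for all $k$, so $v\le2C\Gamma$.

Now let $G=\Z^n$ and $o=0$. We have $\mu\le C\Gamma^2$, so by \eqref{3G} the terms of
$$\frac{v(x)}{\Gamma(x)}=\sum_y\frac{\Gamma(x-y)}{\Gamma(x)}\mu(y)$$
are bounded by the summable function $C\Gamma(y)$. If $|x|\to\infty$ and $x/|x|\to\theta$, then $\Gamma(x-y)/\Gamma(x)\to e^{\xi(\theta)\cdot y}$ by Lemma~\ref{OZ}. Dominated convergence and compactness of the sphere give the asymptotic formula, with
$$A(\theta)=b(\theta)\sum_y\mu(y)e^{\xi(\theta)\cdot y}>0.$$
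Since $\mu(y)\le Ce^{-2\rho(y)}$ and $\xi(\theta)\cdot y\le\rho(y)$, the series converges uniformly for $\xi$ in a complex neighborhood of $\xi(\theta)$. Hence $A$ is analytic. Finally, taking $\xi_i=\pm m_*$ in the definition of $\rho$ shows that $\rho(x)\ge m_*d(x)$. On the diagonal this choice is the maximizer, so equality holds there.
\end{proof}

\section{Uniqueness and multiplicity theorems for the Chern-Simons equation}\label{S4}

In this section $G=\Z^n$ with $n\ge2$, and a solution means a topological solution of \eqref{eq}. A smallest solution exists for every $\lambda>0$.

\subsection{The proof of Theorem~\ref{T3}(a) and (b)}

\begin{proof}[Proof of (a)]
The hypothesis forces $n\ge3$, so $-\Delta$ has a positive Green function $\Gamma_0$ that tends to zero. Take independent random variables $\vartheta_i$, uniform on $[0,2\pi]$, and $Z_i$, exponential with mean one. Then the $\sqrt{2Z_i}\sin\vartheta_i$ are independent standard Gaussians. The Fourier formula for $\Gamma_0$ and Jensen's inequality in the $Z_i$ give
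$$\Gamma_0(x)\le\Gamma_0(0)=\mathbb E\frac1{4\sum_i\sin^2\vartheta_i}\le\mathbb E\frac1{4\sum_iZ_i\sin^2\vartheta_i}=\frac1{2(n-2)}.$$
Hence the potential $P=\Gamma_0*g$ satisfies $P\le2\pi\alpha=\frac32+\ln4$.

We claim that $f(t)/(P(x)-t)$ is strictly increasing in $t\in(0,P(x))$. Its derivative has the sign of $f(t)+(P(x)-t)f'(t)$. This is positive for $t\le\ln2$. For $t>\ln2$ it equals
$$|f'(t)|\Big(t+\frac{e^t-1}{e^t-2}-P(x)\Big),$$
and $t+\frac{e^t-1}{e^t-2}$ attains its minimum $\frac32+\ln4$ only at $t=\ln4$. The claim follows.

Let $v_1$ be the smallest solution and $v_2$ any solution. By Lemma~\ref{MP}, $\zeta_i:=P-v_i=\lambda\Gamma_0*f(v_i)>0$. Since $\Gamma_0$ is bounded and even, and $f(v_i)\in l^1$,
$$0=\sum\big(f(v_2)\zeta_1-f(v_1)\zeta_2\big)=\sum\zeta_1\zeta_2\Big(\frac{f(v_2)}{P-v_2}-\frac{f(v_1)}{P-v_1}\Big).$$
As $v_1\le v_2$, the claim gives $v_1=v_2$.
\end{proof}

\begin{proof}[Proof of (b)]
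Write $\Lambda=\Lambda(N)=2ne^{Q/(2n)-1}$, so that $\lambda\ge\Lambda+4Q$. It suffices to show that every solution satisfies $v\le\ln2$. Suppose that the finite set $S=\{v>\ln2\}$ is nonempty, and let $s=\min_Sv$.

For each of the $2n$ vectors $e=\pm e_i$, choose $x_e\in S$ maximizing $x\cdot e$. The points $y_e=x_e+e$ are distinct and lie outside $S$, so
$$\sum_ev(y_e)\le3\sum_ef(v(y_e))\le3Q/\lambda.$$
Keeping only the edges $\{x_e,y_e\}$ in \eqref{level} with $t=\ln2$, we obtain
$$2ns+\lambda f(s)\le Q':=Q(1+3/\lambda)<\tfrac32Q.$$
Since $f(s)\ge\frac12e^{-s}$, this gives $\lambda e^{-s}<3Q$. The inequality $z\le e^{z-1}$ with $z=Q'/(2n)-s$ also gives
$$\lambda(1-e^{-s})=\lambda e^sf(s)\le2ne^{Q'/(2n)-1}=\Lambda e^{3Q/(2n\lambda)}\le\Lambda\Big(1+\frac Q\lambda\Big)\le\Lambda+Q.$$
Here we used $n\ge2$ and $e^z\le1+\frac43z$ on $[0,\frac3{16}]$. Adding the two bounds yields $\lambda<\Lambda+4Q$, a contradiction.
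\end{proof}

\subsection{The proof of Theorem~\ref{T3}(c)}

The functional $J_\lambda$ is smooth on $l^2(\Z^n)$, and its critical points are exactly the solutions. It is weakly lower semicontinuous by Fatou's lemma. The coercivity in the next lemma goes back to \cite{SY,HHW}.

\begin{lemma}\label{PS}
$J_\lambda$ is coercive on $l^2(\Z^n)$ and satisfies the Palais-Smale condition.
\end{lemma}

\begin{proof}
Let $I=\frac12D(w)+\lambda\sum F(w)$. Since $F(t)\ge c\min\{t^2,1\}$, the set $\{|w|\ge1\}$ has at most $CI$ points. As $n\ge2$, every vertex is joined to the complement of this set by a path of length at most $CI^{1/2}$. The Cauchy-Schwarz inequality along the path gives $\|w\|_\infty\le1+CI^{3/4}$. Coercivity now follows from
$$J_\lambda(w)\ge I-Q(1+CI^{3/4}),\qquad\|w\|_2^2\le C(1+\|w\|_\infty^2)I.$$

A Palais-Smale sequence $w_k$ is thus bounded, and we may assume that it converges pointwise to a critical point $w$. Fix $\epsilon>0$ with $f'\ge\frac12$ on $[-\epsilon,\epsilon]$. Suppose that $|w_k(x_k)|\ge\epsilon$ along a subsequence with $|x_k|\to\infty$. Then a pointwise limit of $w_k(\cdot+x_k)$ is a nonzero $l^2$ solution with $g=0$, contrary to Lemma~\ref{MP}. Hence $|w_k|,|w|\le\epsilon$ outside a fixed finite set, and
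$$o(1)=\langle J_\lambda'(w_k)-J_\lambda'(w),w_k-w\rangle\ge\tfrac\lambda2\|w_k-w\|_2^2-o(1).$$
So $w_k\to w$ in $l^2$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $p$ be a vortex of multiplicity $n_*$. We first show that for $\lambda\le16n$ every solution has $v(p)>\ln4$. In this range $2nt+\lambda f(t)$ is nondecreasing for $t\ge0$ by \eqref{fprop}. If $v(p)\le\ln4$, the equation at $p$ and the positivity of $v$ give
$$4\pi n_*<2nv(p)+\lambda f(v(p))\le2n\ln4+16n\cdot\tfrac3{16}=4\pi\alpha n,$$
contrary to the hypothesis. For $\lambda>16n$, at any $w$ with $w(p)=\ln4$ the second derivative of $J_\lambda$ in the direction $\delta_p$ is $2n-\lambda/8<0$. Thus, whatever $\lambda$ is, no global minimizer of $J_\lambda$ equals $\ln4$ at $p$.

Let $\beta_-(\lambda)$, $\beta_0(\lambda)$ and $\beta_+(\lambda)$ be the infima of $J_\lambda$ under the constraints $w(p)\le\ln4$, $w(p)=\ln4$ and $w(p)\ge\ln4$. They are attained by Lemma~\ref{PS}. As infima of affine functions of $\lambda$, they are concave and hence continuous on $(0,\infty)$. We have just shown that
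$$\beta_0>\min\{\beta_-,\beta_+\}\ \text{ for all }\lambda,\qquad\beta_+<\beta_-\ \text{ for }\lambda\le16n.$$
For large $\lambda$ every solution satisfies $v\le\ln2$ by the proof of (b), so $\beta_-<\beta_+$. Hence $\beta_-=\beta_+<\beta_0$ at some coupling, and $\max\{\beta_-,\beta_+\}<\beta_0$ on an open interval around it.

On this interval, minimizers $v_\pm$ for $\beta_\pm$ satisfy $v_-(p)<\ln4<v_+(p)$, so both are solutions. Every path from $v_-$ to $v_+$ meets the hyperplane $w(p)=\ln4$. The mountain pass theorem \cite{AR} gives a critical point of energy at least $\beta_0$, which is a third solution.

Finally, let $16\pi n_*\le\lambda\le\Lambda(n_*)$. The constant $\ln2$ is a supersolution, so the smallest solution is at most $\ln2$. Put $t=2\pi n_*/n-1\ge2\pi\alpha-1>\ln2$. Then $t\delta_p$ is a subsolution, because
$$2nt+\lambda f(t)\le2nt+\lambda e^{-t}\le2n(t+1)=4\pi n_*.$$
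Let $v$ minimize $J_\lambda$ over $\{w\in l^2:w\ge t\delta_p\}$. Then $-\Delta v+\lambda f(v)\ge g$, with equality where $v>t\delta_p$. Where $v=t\delta_p$, comparison with the subsolution gives the opposite inequality. So $v$ is a solution with $v(p)>\ln2$, and it differs from the smallest one.
\end{proof}

\subsection{The proof of Theorem~\ref{T3}(d)}

\begin{proof}[Proof of (d) for $n\ge3$]
In this proof all constants depend only on $n$. For a solution $v$, Lemma~\ref{flux}(c) and \eqref{sob3}, applied to $\min\{v,\ln2\}$, give $|\{v>\ln2\}|\le CN^{n/(n-2)}$. Given two solutions, put $w=v_1-v_2$ and $S=\{\max\{v_1,v_2\}>\ln2\}$. By \eqref{fprop}, H\"older's inequality and \eqref{sob3},
$$D(w)=-\lambda\sum(f(v_1)-f(v_2))w\le\frac\lambda8\sum_Sw^2\le C\lambda N^{\frac2{n-2}}D(w).$$
So $w=0$ if $\lambda N^{2/(n-2)}$ is small.

For optimality, let $\lambda\le1$, $\nu=\epsilon\lambda$ and $L=\lceil\nu^{-1/n}\rceil$, where $\epsilon\in(0,1]$ is chosen below. Fourier expansion on $(\Z/L\Z)^n$ gives
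$$4\pi\sum_{p\in L\Z^n}\Gamma_\nu(x-p)\le\frac{4\pi}{L^n}\Big(\frac1\nu+C\sum_{0<|k|_\infty\le L/2}\frac{L^2}{|k|^2}\Big)\le a,$$
with $a$ depending only on $n$. Choose $\epsilon$ so that $f(t)\ge\epsilon t$ on $[0,a]$. Let $R=H\lambda^{-1/2}$, where the constant $H$ is large enough that $R\ge L$. Place a vortex of multiplicity one at each point of $L\Z^n\cap[-R,R]^n$. Then $Q$ is comparable to $\lambda R^n$, with constants independent of $H$.

The function $\Gamma_\nu*g$ is at most $a$, so it is a supersolution. The smallest solution $v$ therefore satisfies $v\le a$ and $J_\lambda(v)\ge-aQ$. Take a cutoff $\chi$ that equals $1$ on $[-R,R]^n$, vanishes off $[-2R,2R]^n$, and has $0\le\chi\le1$ and $D(\chi)\le CR^{n-2}$. Then
$$J_\lambda(H\chi)\le CH^2R^{n-2}+C\lambda R^n-HQ\le(C'-H)Q.$$
Fix $H>C'+a$. A global minimizer of $J_\lambda$ is then a solution different from $v$, and $N\le C_n\lambda^{1-n/2}$.
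\end{proof}

For $n=2$ the limit $\lambda\to0$ is a continuum limit. We use the following known result on the planar equation with one vortex point, and argue by linearization as Choe \cite{Choe} does in the plane.

\begin{lemma}[\cite{CHMY,Choe,Tar}]\label{plane}
For each positive integer $N$, the equation $-\Delta U+f(U)=4\pi N\delta_0$ on $\R^2$ has exactly one solution $U$ that tends to zero at infinity. The operator $-\Delta+f'(U)$ is injective on $H^2(\R^2)$.
\end{lemma}

Put $\lambda=h^2$. For $w:\Z^2\to\R$, let $w^h$ be the function on $\R^2$ equal to $w(x)$ on $hx+[0,h)^2$. Then $\int|w^h|^q=h^2\sum|w|^q$, and
$$\|w^h(\cdot+z)-w^h\|_{L^2}\le C(|z|+h)D(w)^{1/2}.$$
Suppose that, along a sequence $h\to0$, $D(w)$ is bounded and $w^h$ is bounded in $L^2_{loc}$. By the Kolmogorov-Riesz theorem, $w^h$ is then precompact in $L^2_{loc}$.

\begin{lemma}\label{limit}
Fix the vortices, and take any solution $v$ for each $h$ in a sequence tending to zero. Then $v^h\to U$ in measure on $\R^2$.
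\end{lemma}

\begin{proof}
We first bound $v^h$ in $L^{4/3}$. By Lemma~\ref{flux}(b), $\int f(v^h)\le Q$. The function $w=\min\{(v-1)^+,1\}$ has $D(w)\le Q$. Each edge on which $w$ is not constant has an endpoint with $1<v<2+Q$, so there are at most $Ch^{-2}$ such edges. By \eqref{sob2} and the Cauchy-Schwarz inequality, $|\{v\ge2\}|\le\|w\|_2^2\le Ch^{-2}$.

Next take $w=(v^{1/3}-2^{1/3})^+$. By Lemma~\ref{flux}(c), $D(w)\le C$, and the support of $w^h$ has bounded area. So \eqref{GN} gives
$$\|w^h\|_{L^4}^4\le C\|w^h\|_{L^2}^2\le C\|w^h\|_{L^4}^2.$$
Since $v^{4/3}\le Cf(v)$ where $v\le2$, we conclude that $\int(v^h)^{4/3}\le C$.

For each $t$ we have $D(\min\{v,t\})\le Qt$. By compactness and the last bound, a subsequence of $v^h$ converges almost everywhere and in $L^1_{loc}$ to some $U_0\ge0$ in $L^{4/3}$. Testing \eqref{eq} with $\varphi(hx)$, $\varphi\in C_c^\infty(\R^2)$, gives
$$-\Delta U_0+f(U_0)=Q\delta_0.$$
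Hence $U_0=Q\mathcal K+\mathcal K*(U_0-f(U_0))$, where $\mathcal K\in L^4$ is the fundamental solution of $1-\Delta$. The convolution of an $L^4$ function with an $L^{4/3}$ function is continuous and tends to zero. So $U_0=U$ by Lemma~\ref{plane}.

Testing the limit equation with cutoffs of growing radius gives $\int f(U)=Q$. Since $\int f(v^h)\le Q$, the lemmas of Fatou and Scheff\'e show that $f(v^h)\to f(U)$ in $L^1(\R^2)$. For $0<\epsilon<T$ we therefore have
$$\limsup_{h\to0}\big|\{z:|z|>R,\ v^h(z)>\epsilon\}\big|\le CT^{-4/3}+C(\epsilon,T)\int_{|z|>R}f(U).$$
The right side is small if we take first $T$ and then $R$ large. This proves convergence in measure on all of $\R^2$. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of (d) for $n=2$]
Suppose that there are solutions $v_1\ne v_2$ along a sequence $h\to0$. Let $w$ be a multiple of $v_1-v_2$ with $\|w^h\|_{L^2}=1$. Then
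$$-\Delta w+h^2cw=0,\qquad c=\int_0^1f'(sv_1+(1-s)v_2)\,ds.$$
We have $|c|\le1$, and $c^h\to f'(U)$ in measure by Lemma~\ref{limit}. Also
$$0\le D(w)=-\int c^h(w^h)^2\le1.$$
Thus $w^h$ is bounded in $L^4$ by \eqref{GN}, and a subsequence converges in $L^2_{loc}$ to some $W\in L^2$ with $-\Delta W+f'(U)W=0$. Then $W\in H^2$, so $W=0$ by Lemma~\ref{plane}. The $L^4$ bound and convergence in measure give
$$0\ge\int c^h(w^h)^2=\int f'(U)(w^h)^2+o(1).$$
The last integral tends to $1$, because $w^h\to0$ in $L^2_{loc}$ and $f'(U)\to1$ at infinity. This contradiction completes the proof of Theorem~\ref{T3}.
\end{proof}

\section{Existence and decay theorems for the Abelian Higgs equation}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T4}]
For $v=-u$, the equation \eqref{AH} is \eqref{eq} with $f(t)=1-e^{-t}$. This function has the sign of $t$, and for $t\ge0$ it satisfies $f'\le1$ and $0\le t-f(t)\le\frac12t^2$. Hence Lemmas~\ref{flux} and~\ref{iter} and the proof of Theorem~\ref{T2} apply without change.

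Now $f\ge\frac12$ on $[1,\infty)$, so Lemma~\ref{flux}(b) gives $|\{v_\Omega\ge1\}|\le2Q/\lambda$. As $G$ is infinite and connected, every vertex is within distance $2Q/\lambda$ of a vertex where $v_\Omega<1$. By Lemma~\ref{flux}(a), $v_\Omega\le1+2Q^2/\lambda$ for all $\Omega$, and Lemma~\ref{iter} yields a topological solution. It is unique by Lemma~\ref{MP}, because $f$ is increasing.
\end{proof}

\end{document}
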